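# A short proof of the Kingman limit for genealogies of interacting particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Koskela, Jenkins, Johansen and Spanò (Ann. Statist., 2020) says that the genealogy of an interacting particle system, run on a random clock, converges to Kingman's coalescent. We prove it with one counting inequality and one telescoping sum. The proof needs fewer moment conditions, gives an explicit error bound, and yields Skorokhod convergence in a few more lines. The theorem's random assignment hypothesis must be read as the original proof uses it, with conditioning across generations. We need only a weak form of that reading, and we show by example that the theorem is false if one conditions on a single generation.

## 1. The theorem and its history

### Setting

For each $N$, consider generations $r=0,1,2,\dots$ of $N$ particles, counted backwards in time. Particle $j$ of generation $r-1$ has parent $a_r(j)$ in generation $r$. The offspring counts are $\nu_r^i=\#\{j:a_r(j)=i\}$, and they sum to $N$. We usually suppress $N$ in the notation.

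Fix $n\ge2$ particles of generation $0$, with $N\ge\max(n,4)$. Let $G_r$ be the partition of $\{1,\dots,n\}$ that groups them by their ancestor in generation $r$. Thus $G_0=\Delta$, the partition into singletons. Kingman's $n$-coalescent $(K_t)_{t\ge0}$ starts at $\Delta$ and merges each pair of blocks at rate $1$.

Write $(x)_k$ for the falling factorial. As in [1], put

$$
c_r=\frac1{(N)_2}\sum_i(\nu_r^i)_2,\qquad
D_r=\frac1{N(N)_2}\sum_i(\nu_r^i)_2\Big(\nu_r^i+\frac1N\sum_{j\ne i}(\nu_r^j)^2\Big),
$$

$$
S_r=c_1+\dots+c_r,\qquad \tau(t)=\min\{r\ge1:S_r\ge t\}. \tag{1}
$$

We will need only the first part of $D_r$:

$$
b_r=\frac1{N(N)_2}\sum_i(\nu_r^i)_2\,\nu_r^i\ \le\ \min(c_r,D_r).
$$

Conditions (3)–(6) of [1] require, for all $0\le s<t$ and each $r$, as $N\to\infty$:

- **(C1)** $\mathbb E\sum_{\tau(s)<r\le\tau(t)}D_r\to0$.
- **(C2)** $\mathbb E c_r\to0$.
- **(C3)** $\mathbb E\sum_{\tau(s)<r\le\tau(t)}c_r^2\to0$.
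- **(C4)** $\mathbb E[\tau(t)-\tau(s)]\le C_{t,s}N$.

### Random assignment

Given counts $\nu$ and a partition $\xi$, fill an urn with $\nu^i$ balls of colour $i$. Let each block of $\xi$ draw one ball without replacement, and merge the blocks that draw the same colour. Call the law of the result $p^\nu(\xi,\cdot)$. This is the transition formula (1) of [1]. We assume

$$
\mathbb P(G_r=\eta\mid G_0,\dots,G_{r-1},\ \nu_1,\dots,\nu_r)=p^{\nu_r}(G_{r-1},\eta). \tag{RA}
$$

The standing assumption of [1] is worded as "$a_r$ is uniform given $\nu_r$". The first display of the proof of [1, Theorem 1] uses it in the following form: given *all* the offspring counts, $G$ is a Markov chain with transition matrices $p^{\nu_r}$. That form implies (RA) by the tower property. Condition (RA) is weaker, since it lets $\nu_r$ depend on the mergers in generations before $r$.

Conditioning on $\nu_r$ alone is not enough. This gap in [1] was found by Rubenthaler and is acknowledged in [4, Section 1]. Section 4 below shows that the conclusion itself then fails, so no proof can cover that reading.

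**Theorem 1.** *Assume* (RA).

(a) *Under* (C1)–(C4), *the finite-dimensional distributions of $(G_{\tau(t)})_{t\ge0}$ converge to those of $K$.*

(b) *In place of* (C1)–(C4), *suppose only that every $\tau(t)$ is almost surely finite. Then for all times $0\le t_1<\dots<t_k$ and partitions $\eta_1,\dots,\eta_k$,*

$$
\big|\mathbb P(G_{\tau(t_j)}=\eta_j\ \text{for all }j)-\mathbb P(K_{t_j}=\eta_j\ \text{for all }j)\big|\le\delta+2k\sqrt\delta, \tag{2}
$$

*where*

$$
\delta=7\binom n2^2\ \mathbb E\sum_{r=1}^{\tau(t_k)}b_r .
$$

Part (a) is [1, Theorem 1].

### Previous proofs

For independent generations, convergence to the coalescent is due to Kingman [5] and, under random assignment, to Möhle [6]. For the random clock, I know of the following proofs.

- The original proof [1] expands the transition probabilities over merger histories. It bounds the resulting alternating multiple series from above and from below, using four auxiliary lemmas and a dominated convergence argument.
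- Brown, Jenkins, Johansen and Koskela [2] observe that (C1) implies (C3), replace (C4) by finiteness of $\tau$, and give a third-moment criterion. They keep the series expansion. In [3] they obtain Skorokhod convergence through a separate tightness proof.
- The shortest is the later argument of Koskela, Jenkins, Johansen and Spanò [4]. They restate the theorem with a different clock, defined through the particle locations, and take the one-step merger asymptotics as a hypothesis. The proof has four parts: two-sided alternating-series bounds for a holding time, identification of the jump, concatenation, and control of the modulus of continuity.

### What is new

The contribution is the proof in Section 2, together with the bound (2). It compares each generation directly with the coalescent run for time $c_r$ and adds up the errors. This removes the series expansions, the separate upper and lower bounds, and the concatenation of holding times. The one-step estimate is proved here, and no result of [1–4] is used.

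The tools are classical. Lemma 2 is a form of Bonferroni's inequality. Lemma 3 is a Lindeberg–Trotter replacement argument. For a deterministic clock it reduces to the telescoping of products of stochastic matrices, which goes back to Kingman [5]; see also [7, Theorem 2.1]. The point is that it still works for a random clock that is known one step ahead.

Sections 3–5 are complements and are not needed for Theorem 1.

## 2. The proof

Let $m=\binom n2$. For a pair $e$ of blocks of $\xi$, let $\xi^e$ be the partition obtained by merging them. The generator and semigroup of $K$ are

$$
Qf(\xi)=\sum_e\big(f(\xi^e)-f(\xi)\big),\qquad T_t=e^{tQ}.
$$

A *test function* is a map from partitions to $[0,1]$. If $f$ is one, then so is $T_tf$, and $|Qf|\le m$ and $|Q^2f|\le2m^2$. Since $T_t$ contracts the supremum norm, Taylor's formula gives, for $s,t,c\ge0$,

$$
|T_tf-T_sf|\le m|t-s|,\qquad |T_cf-f-cQf|\le m^2c^2. \tag{3}
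$$

**Lemma 2 (one step).** *Let $\xi$ be a partition and let $A_e$ be events indexed by its pairs of blocks. Let $\xi'$ be a random partition that equals $\xi$ when no $A_e$ occurs, and equals $\xi^e$ when $A_e$ is the only one that occurs. Then for every $c\ge0$ and every test function $f$,*

$$
|\mathbb Ef(\xi')-T_cf(\xi)|\le\sum_e|\mathbb P(A_e)-c|+\sum_{e\ne e'}\mathbb P(A_e\cap A_{e'})+m^2c^2,
$$

*where the second sum is over ordered pairs $(e,e')$.*

*Proof.* Let $M=\sum_e\mathbf 1_{A_e}$ and

$$
R=f(\xi')-f(\xi)-\sum_e\mathbf 1_{A_e}\big(f(\xi^e)-f(\xi)\big).
$$

If $M\le1$, then $R=0$. If $M\ge2$, then $R$ is the difference of $f(\xi')+(M-1)f(\xi)$ and $\sum_e\mathbf 1_{A_e}f(\xi^e)$, which both lie in $[0,M]$. In either case

$$
|R|\le M(M-1)=\sum_{e\ne e'}\mathbf 1_{A_e\cap A_{e'}}.
$$

Take expectations and use (3). ∎

**Lemma 3 (many steps).** *Let $(G_r)$ be any partition-valued process adapted to a filtration $(\mathcal H_r)$, with $G_0=\Delta$. Let $c_r\ge0$ and $\varepsilon_r\ge m^2c_r^2$ be $\mathcal H_{r-1}$-measurable. Define $S$ and $\tau$ by* (1), *and suppose every $\tau(t)$ is almost surely finite. If*

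$$
\big|\mathbb E[f(G_r)\mid\mathcal H_{r-1}]-T_{c_r}f(G_{r-1})\big|\le\varepsilon_r \tag{4}
$$

*for all $r\ge1$ and all test functions $f$, then* (2) *holds with $\delta=\mathbb E\sum_{r=1}^{\tau(t_k)}\varepsilon_r$.*

*Proof.* Put $t_0=\sigma_0=0$, $\eta_0=\Delta$, and $\sigma_j=\tau(t_j)$ for $j\ge1$. The overshoots $\theta_j=S_{\sigma_j}-t_j$ satisfy $\theta_0=0$ and $0\le\theta_j\le c_{\sigma_j}$ for $j\ge 1$. Since $m^2c_r^2\le\varepsilon_r$, Jensen's inequality gives $\mathbb E[m\theta_j]\le\sqrt\delta$.

Fix $j\ge1$, let $f$ be the indicator of $\eta_j$, and set

$$
Y_r=T_{(t_j-S_r)^+}f(G_r)\in[0,1].
$$

The state space is finite, so (4) also applies to the $\mathcal H_{r-1}$-measurable test function $T_{(t_j-S_r)^+}f$. For $1\le r\le\sigma_j$ we have

$$
c_r+(t_j-S_r)^+=(t_j-S_{r-1})^++\theta_j\mathbf 1_{\{r=\sigma_j\}}.
$$

Hence (4), the semigroup property and (3) give

$$
\big|\mathbb E[Y_r-Y_{r-1}\mid\mathcal H_{r-1}]\big|\le\varepsilon_r+m\theta_j\mathbf 1_{\{r=\sigma_j\}}\qquad\text{on }\{r\le\sigma_j\}. \tag{5}
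$$

Let $\Gamma_j=\{G_{\sigma_i}=\eta_i\text{ for }0\le i\le j\}$. The event $\Gamma_{j-1}\cap\{\sigma_{j-1}<r\le\sigma_j\}$ lies in $\mathcal H_{r-1}$. Integrate (5) over this event and sum over $r$. The increments telescope, with partial sums in $[-1,1]$, so

$$
\big|\mathbb E[\mathbf 1_{\Gamma_{j-1}}(Y_{\sigma_j}-Y_{\sigma_{j-1}})]\big|\le\mathbb E\sum_{\sigma_{j-1}<r\le\sigma_j}\varepsilon_r+\sqrt\delta .
$$

Now $Y_{\sigma_j}=f(G_{\sigma_j})$. On $\Gamma_{j-1}$, (3) shows that $Y_{\sigma_{j-1}}$ is within $m\theta_{j-1}$ of $\lambda_j=T_{t_j-t_{j-1}}f(\eta_{j-1})$. Therefore

$$
|\mathbb P(\Gamma_j)-\lambda_j\mathbb P(\Gamma_{j-1})|\le\mathbb E\sum_{\sigma_{j-1}<r\le\sigma_j}\varepsilon_r+2\sqrt\delta .
$$

As $\mathbb P(\Gamma_0)=1$ and $0\le\lambda_j\le1$, induction gives $|\mathbb P(\Gamma_k)-\lambda_1\cdots\lambda_k|\le\delta+2k\sqrt\delta$. The product $\lambda_1\cdots\lambda_k$ is the coalescent probability in (2). ∎

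**Proof of Theorem 1.** Take $\mathcal H_r=\sigma(G_0,\dots,G_r,\nu_1,\dots,\nu_{r+1})$. Condition on $\mathcal H_{r-1}$ and drop the index $r$. Jensen's inequality with weights $\nu^i/N$ gives

$$
c^2=\Big(\sum_i\frac{\nu^i}N\,\frac{\nu^i-1}{N-1}\Big)^2\le\sum_i\frac{\nu^i}N\Big(\frac{\nu^i-1}{N-1}\Big)^2\le b, \tag{6}
$$

because $0\le\frac{\nu^i-1}{N-1}\le\frac{\nu^i}N$ whenever $\nu^i\ge1$.

By (RA), the next partition is given by the urn. Let $A_e$ be the event that the two blocks of $e$ draw the same colour. The urn contains $(N)_2\,c$ ordered pairs of distinct balls of equal colour, so $\mathbb P(A_e)=c$ exactly. For $e\ne e'$ there are two cases.

- If $e$ and $e'$ share a block, then $\mathbb P(A_e\cap A_{e'})=\sum_i(\nu^i)_3/(N)_3\le b$, because $\frac{\nu^i-2}{N-2}\le\frac{\nu^i}N$.
- If they are disjoint, then $\mathbb P(A_e\cap A_{e'})\le((N)_2\,c)^2/(N)_4\le6c^2\le6b$, because $N\ge4$.

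Lemma 2 now gives (4) with $\varepsilon_r=7m^2b_r$, and Lemma 3 gives (b).

For (a), note that $\tau(0)=1$. So (C4) makes $\tau(t)$ almost surely finite, and (C1) and (C2) give

$$
\mathbb E\sum_{r=1}^{\tau(t)}b_r\le\mathbb Ec_1+\mathbb E\sum_{\tau(0)<r\le\tau(t)}D_r\longrightarrow0.
$$

Thus $\delta\to0$ in (b). ∎

Condition (C3) was not used, and (C4) served only to make $\tau$ finite.

## 3. The later strengthenings

Under (RA), the main theorems of [2] and [3] follow quickly. Let $\mathcal F_r=\sigma(\nu_1,\dots,\nu_r)$ and $d_r=\sum_i(\nu_r^i)_3/(N)_3$. Their hypothesis is that, for some deterministic $\beta_N\to0$ and all $r$,

$$
\mathbb E[d_r\mid\mathcal F_{r-1}]\le\beta_N\,\mathbb E[c_r\mid\mathcal F_{r-1}]. \tag{7}
$$

**Corollary 4.** *Assume* (RA) *and that every $\tau(t)$ is almost surely finite. Assume either* (C1) *and* (C2), *or* (7). *Then the right-continuous version of $(G_{\tau(t)})_{t\ge0}$ converges weakly to $K$ in the Skorokhod $J_1$ topology.*

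*Proof.* We have $b_r\le d_r+2c_r/N$ and $\{r\le\tau(t)\}\in\mathcal F_{r-1}$. So (7) implies

$$
\mathbb E\sum_{r=1}^{\tau(t)}b_r\le\Big(\beta_N+\frac2N\Big)\mathbb ES_{\tau(t)}\le\Big(\beta_N+\frac2N\Big)(t+1)\to0 .
$$

Under either hypothesis, then, Theorem 1(b) gives convergence of finite-dimensional distributions.

Fix $\epsilon>0$. Choose a finite time grid starting at $0$, of mesh below $\epsilon$, with the following property. With probability above $1-\epsilon$, the values of $K$ on the grid run from $\Delta$ to the one-block partition and lose at most one block per step. For large $N$ we can couple the two processes so that, with probability above $1-2\epsilon$, their grid values agree and are of this kind.

A path that only coarsens and has such grid values jumps exactly once in each cell where its value changes, and nowhere else. So the two paths visit the same states in the same order, and corresponding jump times differ by at most $\epsilon$. Hence the jump chain and the jump times converge jointly in law. The piecewise linear time change that matches the jump times gives $J_1$ convergence. ∎

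## 4. Conditioning on one generation is not enough

**Proposition 5.** *There is a particle system of the form in* [1], *with multinomial resampling, in which $a_r$ is uniform given $\nu_r$ and* (C1)–(C4) *hold, but for $n=2$ and $t>0$,*

$$
\mathbb P(G_{\tau(t)}=\Delta)\to e^{-10t/9}\ne e^{-t}.
$$

*Proof.* Give every particle a fresh uniform location in $[0,1]$. Let $\phi=1$ on $[0,\frac12]$ and $\phi=3$ elsewhere. In even generations all weights are equal. In odd generations a particle's weight is proportional to $\phi$ at its parent's location, which the potentials $g(x,x')$ of [1] allow.

Let $F_r^i$ be the value of $\phi$ at particle $i$ of generation $r$. The triples $(F_{2l},a_{2l},a_{2l-1})$, $l\ge1$, are independent and identically distributed, so the system is defined for all $r$. Each $a_r$ is exchangeable, and hence uniform given $\nu_r$.

*The conditions hold.* All weights are at most $3/N$, so the $\nu_r^i$ have uniformly bounded fourth moments. This gives $\mathbb Ec_r=O(N^{-1})$ and, using (6), $\mathbb Ec_r^2\le\mathbb ED_r=O(N^{-2})$.

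The variable $\kappa=\lceil\tau(t)/2\rceil$ is a stopping time for the triples, and $\mathbb Ec_2=1/N$. Wald's identity for nonnegative summands gives

$$
\frac{\mathbb E\kappa}N\le\mathbb ES_{2\kappa}\le t+2,\qquad
\mathbb E\sum_{r\le2\kappa}D_r=\mathbb E\kappa\cdot\mathbb E[D_1+D_2]=O(N^{-1}).
$$

Together with $c_r^2\le D_r$, these bounds give (C1)–(C4).

*The clock has the wrong speed.* Write $\nu=\nu_2$ and $F=F_2$, which are independent, and let $W=\sum_i\nu^iF^i$. Then $W\ge N$, $\mathbb EW=2N$ and $\operatorname{Var}W\le2N$. Thus $(N/W)^2\to1/4$ in $L^2$.

Given $(F,a_2)$, the particles of generation $0$ choose their grandparents independently, with probabilities $\nu^iF^i/W$. Let $\rho_N$ be the probability that two given particles share a grandparent. We have $\mathbb E\nu^1=1$, $\mathbb E(\nu^1)^2\to2$ and $\mathbb E(F^1)^2=5$. By symmetry,

$$
N\rho_N=\mathbb E\big[(\nu^1F^1)^2(N/W)^2\big]\to\tfrac52,\qquad
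N\,\mathbb Ec_1=\mathbb E\big[\nu^1(F^1)^2(N/W)^2\big]\to\tfrac54 .
$$

For $u>0$, the mean of $S_{2\lfloor uN\rfloor}$ therefore tends to $9u/4$, and its variance is $O(N^{-1})$. So $\tau(t)/(2N)\to4t/9$ in probability. On the other hand,

$$
\mathbb P(G_{2\lfloor uN\rfloor}=\Delta)=(1-\rho_N)^{\lfloor uN\rfloor}\to e^{-5u/2}.
$$

The events $\{G_r=\Delta\}$ decrease in $r$. Letting $u$ approach $4t/9$ from both sides proves the claim. ∎

This system also satisfies the boundedness and mixing assumptions of [1, Corollary 1], so that corollary needs a different clock.

## 5. Inherited fitness

Inherited fitness can violate (RA), which is why [4] changes the clock. The general theorem of [4] is a different statement, and I do not reprove it. However, Lemmas 2 and 3 do not use (RA), and they also handle the multinomial model treated there. We condition on the locations, as in [4], and separate time scales, as in fast-migration limits such as [8].

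Suppose resampling is multinomial. A particle at $x$ in generation $r$ has weight proportional to $g_r(x)$, and its children move independently with density $q_r(x,\cdot)$. Assume, for a constant $\alpha\ge1$ and a density $h$, that

$$
\alpha^{-1}\le g_r\le\alpha,\qquad \alpha^{-1}h(y)\le q_r(x,y)\le\alpha h(y).
$$

By Bayes' formula, given all the locations $X_r^i$, the indices $a_r(j)$ are independent. The probability that $a_r(j)=i$ is

$$
B_r(j,i)\propto g_r(X_r^i)\,q_r(X_r^i,X_{r-1}^j).
$$

With $\gamma=\alpha^4$, every entry of $B_r$ lies in $[1/(\gamma N),\gamma/N]$.

Let $\pi_0$ be uniform on $\{1,\dots,N\}$ and $\pi_r=\pi_{r-1}B_r$. Put $c_r^*=\sum_i\pi_r(i)^2\in[1/N,\gamma/N]$, and define $\tau^*$ from $c^*$ as in (1).

**Proposition 6.** *Each finite-dimensional distribution of $(G_{\tau^*(t)})_{t\ge0}$ is within $O(N^{-1/4})$ of that of $K$.*

*Proof.* Condition on the locations; no constant below depends on them. Cut time into epochs of $L=\lceil\sqrt N\rceil$ generations. Let $\bar c_l\in[L/N,\gamma L/N]$ be the sum of $c_r^*$ over epoch $l$.

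Condition also on the parent indices before epoch $l$. From the current ancestor of each block, run an independent chain with kernels $B_r$. The genealogy is realised by letting lineages merge when they meet and then follow the chain of lowest index. Let $A_e$ be the event that the two chains of $e$ meet during the epoch. These events satisfy the hypothesis of Lemma 2.

Given its past and the other chains, a chain lands on any specified index with probability at most $\gamma/N$. So any two distinct events of the form "pair $e$ meets in generation $r$" have joint probability at most $(\gamma/N)^2$. Hence $\mathbb P(A_e\cap A_{e'})=O(1/N)$ for $e\ne e'$. By Bonferroni's inequality, $\mathbb P(A_e)$ is within $O(1/N)$ of the expected number of meetings of $e$.

Since $B_r\ge1/(\gamma N)$, each step contracts the $\ell^1$ distance between probability vectors by a factor $1-1/\gamma$. After $s\ge1$ steps, in generation $r$ say, the law of each chain is therefore within $2(1-1/\gamma)^s$ of $\pi_r$. All these laws have entries at most $\gamma/N$. So the probability that $e$ meets in generation $r$ is within $4\gamma(1-1/\gamma)^s/N$ of $c_r^*$. Summing over $s$ gives $\mathbb P(A_e)=\bar c_l+O(1/N)$.

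By Lemma 2, Lemma 3 applies to $(G_{lL})_{l\ge0}$ with clock increments $\bar c_l$ and $\varepsilon_l=C/N$ for a constant $C$. This clock reaches $t$ in epoch $\lceil\tau^*(t)/L\rceil=O(\sqrt N)$, so $\delta=O(N^{-1/2})$. Finally, a merger between generation $\tau^*(t)$ and the end of its epoch has probability at most $m\gamma L/N=O(N^{-1/2})$. Average over the locations. ∎
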